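# Testing for Immunes and Sufficient Follow-up: Finite Sample Level and Nearly Optimal Power under Arbitrary Censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one procedure for deciding, from iid censored survival data, whether a population contains immunes and whether follow-up has been sufficient. It keeps its level for every sample size and every censoring distribution, and has no tuning parameters. The only assumption on the lifetimes is that their hazard is unimodal and log-concave beyond its mode. On the logarithmic time scale this covers the standard parametric cure models. The procedure is nearly optimal at every individual alternative: whatever a valid test designed for that alternative can detect, it detects with a sample larger by a factor of order $\sqrt{\log n}\,\log\log n$. No test can reduce this factor below the order $\sqrt{\log n}$. The key structural result comes from splitting the sample at its $k$ largest uncensored observations. It is a distribution-free bound for the joint Laplace transform of the exposures between them.

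## 1. Introduction

A Kaplan–Meier estimator (KME) which levels off before reaching total mass 1 suggests that some individuals are immune to the event under study, or cured. It may also mean only that the study ended too soon. Two questions arise: are there immunes, and has follow-up been long enough for the final level of the KME to estimate their proportion?

Maller and Zhou [10, 11] call follow-up sufficient when the susceptibles' lifetimes end no later than the censoring times do. They proposed tests based on the final level stretch of the KME, and Shen [17] gave a variant. Maller, Resnick and Shemehsavar [12] split the sample at the largest uncensored observation in order to put such tests on a rigorous footing. In [13] they obtained the distribution of the Maller–Zhou statistic $Q_n$. This depends on the unknown lifetime and censoring distributions, and has a geometric null limit when, among other conditions, the censoring tail is linear at its endpoint. Xie, Escobar-Bach and Van Keilegom [21] reverse the hypotheses and use extreme value extrapolation.

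A second line of work bounds the unobserved tail by means of a qualitative assumption. Klebanov and Yakovlev [9] test for immunes through a lower bound on their proportion. Yuen and Musta [22] allow a small tolerance in the definition of sufficiency. Their test has asymptotic level when the density is nonincreasing, the censoring distribution has an atom at its endpoint, and a time is specified beyond which events are negligible. Parametric criteria are in [16, 18]. We know of no test of sufficient follow-up with guaranteed level under arbitrary censoring for which any optimality has been proved.

Our aim is to supply one. Let $\pi$ be the probability that an individual who is event-free at the end of follow-up is still susceptible. For small $\epsilon$, the hypothesis $\pi\ge\epsilon$ says that follow-up is insufficient. For $\epsilon=1$ it says that there are no immunes. We test all these hypotheses together, with the following results.

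- The level holds for every $n$ and every censoring distribution (Theorem 2.2).
- At every alternative, the sample size required is within a factor of order $\sqrt{\log n}\log\log n$ of that required by the best test for that alternative. A factor $\sqrt{\log n}$ is unavoidable (Theorem 3.1).
- We determine exactly the populations in which immunes or sufficient follow-up can be detected at all. We also obtain a strongly consistent test of the original Maller–Zhou hypothesis, with no condition on the censoring tail (Theorem 3.2).

Section 2 contains the finite sample results and Section 3 the results on power. Section 4 discusses the assumptions. Proofs are in Sections 5 and 6.

For background on cure models see [11] and the survey [14]. Spacings have long been used to test monotonicity of a hazard [15, 7]; see also [8]. The comparison of many windows at once follows the multiscale approach of [5]. Log-concave densities with a cure fraction are estimated in [4], and benchmarks at individual functions are used under shape constraints in [3].

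## 2. Splitting at the Largest Uncensored Observations: Finite Sample Results

### 2.1 Setting up: the model and the hypotheses

Time runs over $\mathbb R$, on a scale chosen in advance, such as calendar time or its logarithm. The lifetimes $T_i^*$ are iid with distribution $F^*=pF$, where $F$ is continuous and proper and $0<p\le1$. The remaining mass $1-p$ is at $+\infty$. The censoring times $U_i$ are iid, independent of the lifetimes, with an arbitrary proper distribution $G$. We observe
$$T_i=T_i^*\wedge U_i,\qquad C_i=\mathbf 1\{T_i^*\le U_i\},\qquad 1\le i\le n,$$
with $n\ge3$. Write $S=1-F^*$, $\Lambda=-\log S$, $\overline G=1-G$ and $\overline H=S\overline G$. The right endpoints of $F$ and $G$ are $\tau_F$ and $\tau_G$.

Let $\mathcal L$ be the class of upper semicontinuous population hazards $\lambda=\Lambda'$ of one of the following two kinds.

- $\lambda$ is nondecreasing. (If $\tau_F<\infty$, we set $\lambda=\infty$ from $\tau_F$ on.)
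- For some $m\in\mathbb R$ with $\lambda(m)<\infty$, $\lambda$ is nondecreasing on $(-\infty,m]$, and nonincreasing and log-concave on $[m,\infty)$.

In the second case $\lambda$ may drop to zero. When $p<1$, the second case applies.

**Proposition 2.1.** *If $F$ has a log-concave density, then $\lambda\in\mathcal L$ for every $p\in(0,1]$.*

On the logarithmic scale, therefore, $\mathcal L$ contains the mixture cure models with Weibull, gamma, lognormal, log-logistic, generalised gamma, generalised $F$ or uniform susceptibles, and their right truncations. It also contains every promotion time model $S=\exp(-\vartheta F_0)$ in which $F_0$ has a log-concave density.

For $p<1$ define
$$R(t)=\int_t^\infty\lambda(u)\,du,\qquad \pi(t)=1-e^{-R(t)}=\frac{p(1-F(t))}{S(t)},$$
with $R(\infty)=\pi(\infty)=0$. For $p=1$ put $R\equiv\infty$ and $\pi\equiv1$. Thus $\pi(t)$ is the probability of being susceptible, given survival to time $t$. It is the quantity used in [2] to define time to cure.

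A *model* is a pair $P=(\lambda,G)$ with $\lambda\in\mathcal L$. For $0<\epsilon\le1$ put $\eta=-\log(1-\epsilon)\in(0,\infty]$. The null hypothesis is
$$\mathcal H_\epsilon=\{P:\pi(\tau_G)\ge\epsilon\}=\{P:R(\tau_G)\ge\eta\}.$$
In particular $\mathcal H_1=\{p=1\}$. Since $1-p=S(\tau_G)(1-\pi(\tau_G))$, rejecting $\mathcal H_\epsilon$ asserts that the final level $S(\tau_G)$ exceeds the immune proportion by less than a fraction $\epsilon$ of that level.

### 2.2 The main structural result

Let $N_u$ be the number of uncensored observations and let $Z_1>Z_2>\dots>Z_{N_u}$ be their values. Put $Z_0=M(n)=\max_iT_i$. In the notation of [12], $Z_1=M_u(n)$. With $Y(t)=\#\{i:T_i\ge t\}$, define the *backward exposures*
$$D_j=\int_{Z_j}^{Z_{j-1}}Y(t)\,d\Lambda(t),\qquad 1\le j\le N_u .$$

**Theorem 2.1** [Splitting at the $k$ largest uncensored observations]. *Let $F$ be any continuous distribution, $0<p\le1$, and $G$ any distribution. For $1\le k\le n$ and $w_1,\dots,w_k>0$, with $w_{k+1}=1$,*
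$$E\Big[\exp\Big(\sum_{j=1}^k(1-w_j)D_j\Big);\ N_u\ge k\Big]\le\prod_{j=1}^k\frac1{\min(w_j,w_{j+1})}. \tag{2.1}$$

**Remarks.** (i) For iid unit exponentials the transform would be $\prod w_j^{-1}$. The bound exceeds this only by the factor $\prod\max(1,w_j/w_{j+1})$. Equality holds in (2.1) when nothing is censored and $w_1\ge\dots\ge w_k\ge1$.

(ii) Exposures counted forwards from the first event are unit exponentials, by the usual time change. That argument is not available here, because the $Z_j$ are not stopping times. Indeed $D_1=0$ whenever the largest observation is uncensored.

### 2.3 The test and its level

Group the intervals between the $Z_j$ into dyadic *blocks*
$$B_j=\big(Z_{2^{j+1}-1},\,Z_{2^j-1}\big],\qquad 0\le j\le J,$$
where $J$ is the largest integer with $2^{J+1}-1\le N_u$. The block $B_0=(M_u(n),M(n)]$ is the level stretch of the KME. Larger indices correspond to earlier times. There are at most $\nu=\lfloor\log_2(n+1)\rfloor$ blocks.

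A *range* is a set $r=\{i,i+1,\dots,i'\}\subseteq\{0,\dots,J\}$. Write $|r|$ for its size and $B_r$ for the union of its blocks. Call $r'$ *later* than $r$ if $\max r'<\min r$. For a function $\varphi\ge0$ put
$$X_r(\varphi)=\sum_{j\in r}2^{-j/2}\int_{B_j}Y(t)\varphi(t)\,dt .$$
Given $0<\alpha<1$, set $\ell=\log(\nu(\nu+1)/\alpha)$ and, with $i=\min r$,
$$\begin{aligned}
a_r^-&=\sum_{j\in r}2^{j/2}-\sqrt{2|r|\ell}-2^{-i/2},\\
a_r^+&=\sum_{j\in r}2^{j/2}+\sqrt{2(|r|+1)\ell}+2^{-i/2}(\ell+1).
\end{aligned}$$
Finally, for $\theta>0$ define the comparison curves
$$\varphi_\theta(t)=\eta\,\theta\,e^{\theta(M(n)-t)}\quad(\epsilon<1),\qquad \varphi_\theta(t)=\theta\quad(\epsilon=1).$$
Each has integral $\eta$ over $(M(n),\infty)$. For $t\le M(n)$, $\varphi_\theta(t)$ increases continuously from $0$ to $\infty$ with $\theta$.

**The test $\Phi_n(\epsilon,\alpha)$.** Reject $\mathcal H_\epsilon$ if there are $\theta>0$, a range $r$ and a later range $r'$ such that
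$$X_r(\varphi_\theta)\le a_r^-\qquad\text{and}\qquad X_{r'}(\varphi_\theta)>a_{r'}^+. \tag{2.2}$$

In words, the data show that the hazard reaches one of the curves and later falls below it.

**Theorem 2.2** [Finite sample level]. *For every $n\ge3$, $\lambda\in\mathcal L$ and $G$, the following holds with probability at least $1-\alpha$. Simultaneously for all $\epsilon\in(0,1]$, if $\Phi_n(\epsilon,\alpha)$ rejects, then $\pi(\tau_G)\le\pi(M(n))<\epsilon$. In particular the test has level $\alpha$ on $\mathcal H_\epsilon$.*

**Remarks.** (i) Let $\widehat\pi_n$ be the infimum of the rejected values of $\epsilon$, or 1 if there are none. With probability at least $1-\alpha$,
$$(1-\widehat\pi_n)\,S(M(n))\le1-p\le S(M(n)),$$
whether or not follow-up is sufficient.

(ii) To carry out the test, solve the monotone equation $X_r(\varphi_\theta)=a_r^-$ for each $r$ with $0\notin r$ and $a_r^->0$, and check the later ranges at that $\theta$.

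## 3. Optimality and Asymptotic Results

For models $P$ and $Q$, let $d(P,Q)$ be the Hellinger distance between the corresponding laws of $(T_1,C_1)$, normalised so that $d^2=1-\int\sqrt{dP\,dQ}$. Define
$$\rho_\epsilon(P)=\inf_{Q\in\mathcal H_\epsilon}d^2(P,Q).$$
The next theorem is our main result.

**Theorem 3.1** [Power at every alternative]. *Let $0<\epsilon\le1$ and $0<\alpha<1$.*

*(i) There is an absolute constant $K$ such that, for every model $P$, every $n\ge3$ and $n^{-2}\le\beta\le\alpha$,*
$$n\rho_\epsilon(P)\ge K\sqrt{\log n}\,\log\!\big(\beta^{-1}\log n\big)\quad\Longrightarrow\quad P\big(\Phi_n(\epsilon,\alpha)\text{ rejects}\big)\ge1-2\beta .$$

*(ii) Every test with level $\alpha$ on $\mathcal H_\epsilon$ has power at most $\alpha+\sqrt{2n\rho_\epsilon(P)}$ at $P$.*

*(iii) For each $\delta>0$ there is $c=c(\epsilon,\delta)>0$ such that the following holds for all large $n$. Every test with level $\alpha$ on $\mathcal H_\epsilon$ has power at most $\alpha+\delta$ at some $P$ with $n\rho_\epsilon(P)\ge c\sqrt{\log n}$.*

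**Remarks.** (i) Suppose some level $\alpha$ test, possibly built for this particular $P$, has power $\alpha+\delta$ at $P$ with $n_0$ observations. By Part (ii), $\rho_\epsilon(P)\ge\delta^2/(2n_0)$. By Part (i), $\Phi_n$ has power at least $1-2\beta$ as soon as
$$n\ge2K\delta^{-2}\,n_0\sqrt{\log n}\,\log(\beta^{-1}\log n).$$
The constant does not depend on $p$, $F$, $G$ or $\epsilon$. So $1/\rho_\epsilon(P)$ is, up to this factor, the sample size a study needs.

(ii) Part (iii) shows that the factor is sharp apart from $\log\log n$. Its proof uses one fixed censoring distribution, so knowing $G$ would not remove the factor. The order $\sqrt{\log n}$ is analogous to that for the monotone cone in Gaussian noise; see [19] and the references there.

We next identify the alternatives that can be detected. Put $R^+(P)=\infty$ if $\lambda$ is nondecreasing on $(-\infty,\tau_G)$. Otherwise put
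$$R^+(P)=\lim_{t\uparrow\tau_G}\frac{\lambda(t)}{b(t)},$$
where $-b(t)$ is the left derivative of $\log\lambda$, and the ratio is 0 where $\lambda(t)=0$. The ratio is finite and nonincreasing near $\tau_G$, so the limit exists.

**Theorem 3.2** [What can be detected]. *Fix a model $P$.*

*(i) If $R^+(P)<\eta$, the power of $\Phi_n(\epsilon,\alpha)$ at $P$ tends to 1. If $R^+(P)\ge\eta$, no test with level $\alpha$ on $\mathcal H_\epsilon$ has power above $\alpha$ at $P$, for any $n$.*

*(ii) Apply $\Phi_n(n^{-1},n^{-2})$ to the first $n$ observations. If $\tau_G<\tau_F$, then almost surely it rejects for only finitely many $n$. If $\tau_F<\tau_G$ and $p<1$, then almost surely it rejects for all large $n$.*

**Remark.** With $\epsilon=1$, Part (i) says that immunes can be detected exactly when the hazard has begun to fall before follow-up ends. Part (ii) concerns the hypothesis $\tau_G<\tau_F$ of [11, 12, 13], and needs no regular variation of $\overline G$.

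## 4. Discussion: the Assumptions

Some assumption on the lifetimes is necessary. If $\tau_G<\infty$, we may redefine $\lambda$ to equal 1 beyond $\tau_G$. This leaves the law of the data unchanged and makes $p=1$. So without a restriction on $\lambda$, no valid test has power above its level at any such model.

A positive tolerance is also necessary, even within $\mathcal L$. Suppose $p<1$ and $\tau_F\le\tau_G<\infty$. Replace $\lambda$, from a point at or just before $\tau_F$, by a very steep exponential. This gives models in $\mathcal L$ with $\tau_F=\infty$ whose hazards converge to $\lambda$ in $L^1$. By Lemma 6.1(a) below, the laws of the data converge too. Hence a test with finite sample level $\alpha$ for the hypothesis $\tau_G<\tau_F$ has power at most $\alpha$ at every such alternative. For that hypothesis only pointwise statements, such as Theorem 3.2(ii), are possible.

The results have limitations. The shape of $\lambda$ beyond $\tau_G$ cannot be checked from the data, and optimality is relative to $\mathcal L$. We have not optimised the thresholds or studied the test by simulation. The factor $\log\log n$ between Parts (i) and (iii) of Theorem 3.1 remains open.

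## 5. Proofs for Section 2

### 5.1 Proof of Proposition 2.1

Let $f$ be the density of $F$. In the interior of its support, $\log\lambda=\log(pf)-\log S$ has the right-continuous right derivative $\chi=(\log f)'_++\lambda$.

Suppose $\chi(t_0)<0$. If $\chi<0$ on $[t_0,t_1)$, with $t_1<\tau_F$, then both summands of $\chi$ are nonincreasing on $[t_0,t_1]$. Hence $\chi(t_1)\le\chi(t_0)<0$. By right-continuity, $\chi$ is therefore negative and nonincreasing throughout $[t_0,\tau_F)$. So $\lambda\in\mathcal L$ with $m=\inf\{t:\chi(t)<0\}$.

If $\chi\ge0$ throughout, then $\lambda$ is nondecreasing up to $\tau_F$. Either $p=1$ and $\lambda$ is nondecreasing on $\mathbb R$, or $p<1$, $\tau_F<\infty$ and we take $m=\tau_F$. $\square$

### 5.2 Proof of Theorem 2.1

Apply the time change $\Lambda$. We may then suppose that the lifetimes are unit exponential and the censoring times are $V_i=\Lambda(U_i)\in[0,\infty]$. This leaves the $D_j$ unchanged. Put $g(x)=P(V_1\ge x)$ and $\bar x=\sup\{x:g(x)>0\}$. We may assume $\bar x>0$.

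**Step 1: splitting.** Let $\mathcal D=\{x:\bar x>x_1>\dots>x_k>0\}$, an open convex set, and put $x_0=\infty$. For $x\in\mathcal D$, let $w(u)=w_j$ on $(x_j,x_{j-1}]$ and $w(u)=1$ on $(0,x_k]$. Define
$$W(u)=\int_0^uw,\qquad h_j=g(x_j)e^{-W(x_j)},\qquad y_j=\int_{x_j}^{x_{j-1}}w_j\,g(u)e^{-W(u)}\,du ,$$
and $h_0=0$. Thus $y_j$ is the probability of an uncensored observation in $(x_j,x_{j-1}]$ when the hazard is $w$. In particular $\sum y_j\le1$. Since $g$ is nonincreasing,
$$h_j>0,\qquad 0\le y_j\le h_j-h_{j-1}\qquad(1\le j\le k). \tag{5.1}$$

When the $k$ largest uncensored observations are $x_1,\dots,x_k$, the exponential in (2.1) equals $\prod_i\exp(T_i-W(T_i))$. There are $n!/(n-k)!$ ways to choose the individuals who supply these observations. The one at $x_j$ contributes $g(x_j)e^{-x_j}e^{x_j-W(x_j)}dx_j=h_j\,dx_j$.

Each of the other individuals is either censored, or uncensored before $x_k$. On that event, $\exp(T_i-W(T_i))$ is the likelihood ratio of hazard $w$ to hazard 1. So each contributes $1-\sum y_j$. The left side of (2.1) is therefore
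$$\frac{n!}{(n-k)!}\int_{\mathcal D}\Big(\prod_{j=1}^kh_j\Big)\Big(1-\sum_{j=1}^ky_j\Big)^{n-k}dx. \tag{5.2}$$

**Step 2: a determinant.** Put $\delta_l=w_{l+1}-w_l$. For $x_j<u\le x_{j-1}$ we have $W(u)=w_ju+\sum_{l\ge j}\delta_lx_l$. So the map $x\mapsto y$ is locally Lipschitz, and almost everywhere its Jacobian matrix is $-\mathbf M(y,h)$, where $\mathbf M(y,h)$ has $j$th row
$$w_j\big(h_j\mathbf e_j-h_{j-1}\mathbf e_{j-1}\big)+y_j\boldsymbol\sigma_j,\qquad \boldsymbol\sigma_j=\sum_{l=j}^k\delta_l\mathbf e_l .$$
Here the $\mathbf e_j$ are the unit row vectors. We claim that, for any numbers satisfying (5.1),
$$\det\mathbf M(y,h)\ge\prod_{j=1}^kh_j\min(w_j,w_{j+1}). \tag{5.3}$$

We show by induction that Gaussian elimination turns row $j$ into $w_jh_j\mathbf e_j+z_j\boldsymbol\sigma_j$, with $0\le z_j\le h_j$. This holds for $j=1$ with $z_1=y_1$. If it holds for $j$, the $j$th pivot is
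$$p_j=w_j(h_j-z_j)+w_{j+1}z_j\ge h_j\min(w_j,w_{j+1}),$$
and row $j$ equals $p_j\mathbf e_j+z_j\boldsymbol\sigma_{j+1}$. Add $w_{j+1}h_j/p_j$ times this row to row $j+1$. The result has the required form, with
$$z_{j+1}=y_{j+1}+h_j\,\frac{w_{j+1}z_j}{p_j}\le y_{j+1}+h_j\le h_{j+1}.$$
The determinant is the product of the pivots, which proves (5.3).

**Step 3: change of variables.** Take distinct points $x$ and $x+v$ in $\mathcal D$. Along the segment $x+sv$, $0\le s\le1$, the vector $y$ is absolutely continuous, with derivative $-\mathbf M(y,h)v$ for almost every $s$. Discontinuities of $g$ cause no difficulty. A coordinate with $v_j\ne0$ meets them for only countably many $s$, and a coordinate with $v_j=0$ makes no contribution.

Since $\mathbf M$ is linear in $(y,h)$,
$$y(x+v)-y(x)=-\mathbf M(\bar y,\bar h)v,$$
where $\bar y$ and $\bar h$ are the averages along the segment. These averages satisfy (5.1), so the matrix is nonsingular by (5.3). Thus $x\mapsto y$ is injective.

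The change of variables formula holds for injective locally Lipschitz maps [6, Chapter 3]. Together with (5.3), it bounds (5.2) by
$$\prod_{j=1}^k\frac1{\min(w_j,w_{j+1})}\times\frac{n!}{(n-k)!}\int_{\{y\ge0,\ \sum y_j\le1\}}\Big(1-\sum_j y_j\Big)^{n-k}dy .$$
The second factor is the total mass of a Dirichlet density, and equals 1. $\square$

### 5.3 Proof of Theorem 2.2

**Lemma 5.1.** *With probability at least $1-\alpha$, $a_r^-\le X_r(\lambda)\le a_r^+$ for all ranges $r$.*

*Proof.* Fix $r=\{i,\dots,i'\}$ with $i'<\nu$. Put $k=2^{i'+1}-1$, $c_j=2^{-j/2}$ and $\mu=\sum_{j\in r}2^{j/2}$. In (2.1) take $w_q=1-sc_j$ for $2^j\le q<2^{j+1}$, $j\in r$, and $w_q=1$ for $q<2^i$. The exponent is then $sX_r(\lambda)$.

For $0<s<1/c_i$, the right side of (2.1) is at most $(1-sc_i)^{-1}\prod_{j\in r}(1-sc_j)^{-2^j}$. Using $-\log(1-x)\le x+x^2/(2(1-x))$, we get
$$\log E\big[e^{sX_r(\lambda)};N_u\ge k\big]\le s(\mu+c_i)+\frac{s^2(|r|+1)}{2(1-sc_i)} .$$
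Replacing $s$ by $-s$, with $s>0$, the right side of (2.1) is $(1+sc_i)\prod_{j\in r}(1+sc_j)^{-2^j}$. Using $\log(1+x)\ge x-x^2/2$, we get
$$\log E\big[e^{-sX_r(\lambda)};N_u\ge k\big]\le-s(\mu-c_i)+s^2|r|/2 .$$

By Chernoff's method, a bound $s^2v/(2(1-cs))$ on a centred log-transform gives probability at most $e^{-\ell}$ for a deviation exceeding $\sqrt{2v\ell}+c\ell$ [1, Section 2.4]. So each of the two inequalities for $r$ fails, with $N_u\ge k$, with probability at most $e^{-\ell}$. There are $\nu(\nu+1)/2$ possible ranges. $\square$

**Lemma 5.2.** *Let $\lambda\in\mathcal L$ and $\varphi(t)=ce^{-bt}$, with $c>0$ and $b\ge0$.*

*(a) The ratio $\lambda/\varphi$ is quasi-concave: on each compact interval its minimum is attained at an endpoint.*

*(b) Suppose $t_1<t_2$, $\lambda(t_1)\ge\varphi(t_1)$ and $\lambda(t_2)<\varphi(t_2)$. Then $p<1$, and $R(t)<\int_t^\infty\varphi$ for all finite $t\ge t_2$.*

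*Proof.* The ratio is either nondecreasing, or nondecreasing up to $m$ and log-concave afterwards. This gives (a).

In (b) we have $\lambda(t_2)<\lambda(t_1)$. So $\lambda$ is log-concave, nonincreasing and nonconstant on $[m,\infty)$, hence integrable, and $p<1$. By (a), $\lambda<\varphi$ on $[t_2,\infty)$. $\square$

Now work on the event of Lemma 5.1, which does not involve $\epsilon$, and suppose (2.2) holds. Then $X_r(\varphi_\theta)\le X_r(\lambda)$. Since $0\notin r$, the set $B_r$ has positive length, so $\lambda(t_1)\ge\varphi_\theta(t_1)$ for some $t_1\in B_r$.

Likewise $X_{r'}(\varphi_\theta)>X_{r'}(\lambda)$, so $\lambda(t_2)<\varphi_\theta(t_2)$ for some $t_2\in B_{r'}$. As $t_1<t_2\le M(n)$, Lemma 5.2(b) gives $R(M(n))<\eta$. Finally, $M(n)\le\tau_G$ and $\pi$ is nonincreasing. $\square$

## 6. Proofs for Section 3

### 6.1 Hellinger distance and hazards

**Lemma 6.1.** *Let $P=(\lambda,G)$ have $p<1$. Let $Q=(\tilde\lambda,\tilde G)$, and put $\Delta=(\sqrt\lambda-\sqrt{\tilde\lambda})^2$.*

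*(a) If $\tilde G=G$ and $\tilde\lambda$ is bounded, then $d^2(P,Q)\le6\int\Delta\,\overline H\,dt$.*

*(b) If $\overline H(t)>0$ and $d^2(P,Q)\le\overline H(t)/8$, then $\tau_{\tilde G}>t$ and*
$$\int_{-\infty}^t\Delta\,du\le\frac{16(1+\Lambda(t))}{\overline H(t)}\,d^2(P,Q).$$

*Proof.* (a) Let $\tilde S$ be the survival function under $Q$, and put $\Sigma=(S\tilde S)^{1/2}$. The Hellinger affinity is $\int(\lambda\tilde\lambda)^{1/2}\,\Sigma\overline G+E\Sigma(U_1)$. Also $E\Sigma(U_1)=1-\frac12\int(\lambda+\tilde\lambda)\Sigma\overline G$. Hence
$$d^2=\tfrac12\int\Delta\,\Sigma\,\overline G .$$
Let $\sigma$ be the first time at which $\tilde S=4S$, or $\infty$ if there is none. The contribution from $(-\infty,\sigma)$ is at most $\int\Delta\overline H$.

If $\sigma<\infty$, then since $\Delta\le\lambda+\tilde\lambda$, the remaining contribution is at most $\Sigma(\sigma)\overline G(\sigma)=2\overline H(\sigma)$. By Cauchy–Schwarz and $\int_{-\infty}^\sigma\lambda/S\le1/S(\sigma)$,
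$$\log4=\int_{-\infty}^\sigma(\lambda-\tilde\lambda)\le2\int_{-\infty}^\sigma\sqrt{\lambda\Delta}\le2\Big(\frac1{S(\sigma)}\int_{-\infty}^\sigma\Delta S\Big)^{1/2}.$$
So $\overline H(\sigma)\le(\log2)^{-2}\int\Delta\overline H$. This proves (a), because $1+2(\log 2)^{-2}<6$.

(b) Let $\tilde H(u)=Q(T_1>u)$. Hellinger distance decreases under taking statistics, so $|\overline H^{1/2}-\tilde H^{1/2}|\le\sqrt2\,d$ everywhere. Hence $\tilde H\ge\overline H(t)/4$ on $(-\infty,t]$, and $\tau_{\tilde G}>t$.

Comparing the sub-densities of the uncensored observations gives $\int\big((\lambda\overline H)^{1/2}-(\tilde\lambda\tilde H)^{1/2}\big)^2\le2d^2$. By the triangle inequality, $\int_{-\infty}^t\Delta\tilde H\le4d^2+4d^2\Lambda(t)$. $\square$

### 6.2 Proof of Theorem 3.1(i)

Rejection by $\Phi_n(\epsilon,\beta)$ implies rejection by $\Phi_n(\epsilon,\alpha)$, so we may take $\alpha=\beta$. In this subsection $K$ denotes an absolute constant which may change from line to line.

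We construct an event of probability at least $1-2\beta$ on which failure to reject implies
$$n\rho_\epsilon(P)\le K\ell\sqrt\nu. \tag{6.1}$$
This suffices. We may assume $p<1$ and $8\ell<n$, since otherwise (6.1) is trivial. Note that $1\le\ell\le K\log n$. Write $M=M(n)$ and $A(B)=\int_BY\lambda\,dt$.

**Step 1: the event.** Put $t^*=\inf\{t:n\overline H(t)\le8\ell\}$. We require the inequalities of Lemma 5.1, together with
$$A(\mathbb R)\le2N_u+2\ell,\qquad Y(t)\ge n\overline H(t)/2\quad\text{for all }t<t^*. \tag{6.2}$$

The first of these fails with probability at most $e^{-\ell}$. This follows from Markov's inequality, since $2^{-N_u}e^{A(\mathbb R)/2}$ is the likelihood ratio of hazard $\lambda/2$ to hazard $\lambda$.

For the second we use Wellner's inequality [20]. For the uniform empirical distribution function $\Gamma_n$, it gives
$$P\big(\Gamma_n(u)<u/2\text{ for some }u\in[a,1]\big)\le e^{-na(1-\log2)/2}\le e^{-na/8}.$$
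By the quantile transformation with $a=8\ell/n$, the second inequality in (6.2) also fails with probability at most $e^{-\ell}$. As $2e^{-\ell}\le\beta$, the event has probability at least $1-2\beta$. We may also assume that $\lambda(Z_j)>0$ for all $j\ge1$. From now on we work on this event and suppose that the test does not reject.

**Step 2: reduction.** It is enough to find a bounded $\lambda^\circ\in\mathcal L$ such that
$$\int_M^\infty\lambda^\circ\ge\eta,\qquad \mathcal C:=\int_{-\infty}^M\big(\sqrt\lambda-\sqrt{\lambda^\circ}\big)^2Y\,dt\le K\ell\sqrt\nu. \tag{6.3}$$

To see this, let $G^*$ be the law of $U_1\wedge t^*$, and put $P^*=(\lambda,G^*)$ and $Q=(\lambda^\circ,G^*)$. By (6.2), $t^*\le M$, so $Q\in\mathcal H_\epsilon$. Also $d^2(P,P^*)\le\overline H(t^*)\le8\ell/n$. By Lemma 6.1(a) and (6.2), $d^2(P^*,Q)\le12\,\mathcal C/n$. The triangle inequality now gives (6.1). It does not matter that $Q$ depends on the sample, because $\rho_\epsilon(P)$ is an infimum over all of $\mathcal H_\epsilon$.

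Let $j_0$ be the least integer with $2^{j_0}\ge1000\ell$, and let $j_1=j_0+3$. If $J<j_1$, then $A(\mathbb R)\le K\ell$ by (6.2), and $\lambda^\circ=\mathbf 1_{[M,\infty)}$ satisfies (6.3). So assume $J\ge j_1$.

Let $B_{J+1}=(-\infty,Z_{2^{J+1}-1}]$ be the remaining initial interval. It is not used in any range. The definition of $a_r^\pm$, Lemma 5.1 and (6.2) give
$$a_r^+-a_r^-\le7\sqrt{|r|\ell}\qquad(\min r\ge j_0), \tag{6.4}$$
$$2^{j-1}\le A(B_j)\le2^{j+1}\quad(j_0\le j\le J),\qquad A(B_{J+1})\le K2^J. \tag{6.5}$$

**Step 3: choice of a curve.** Call a pair $(\theta,r)$ with $0\notin r$ *supported* if $\varphi_\theta\le\lambda$ on the closure $\overline B_r$ and $X_r(\varphi_\theta)\le a_r^-$.

Supported pairs exist. Indeed $a^-_{\{J\}}>0$, and $\lambda$ is bounded away from zero on $\overline B_J$, being unimodal and positive at both endpoints. For each $r$, the supported values of $\theta$ form either the empty set or a bounded interval $(0,\theta_r]$. So there is a supported pair $(\theta,r^*)$ with $\theta$ maximal.

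Put $\varphi=\varphi_\theta$ and $\psi=\log(\lambda/\varphi)$. By Lemma 5.2(a) and upper semicontinuity, $\{\psi\ge0\}$ is a closed interval with endpoints $s_1\le s_2\le\infty$. It contains $\overline B_{r^*}$, and $s_1>-\infty$ because $\lambda(-\infty)=0$. Also $\psi$ is nonincreasing to the right of $s_2$. Define
$$\lambda^\circ=\lambda\ \text{ on }(-\infty,s_1),\qquad \lambda^\circ=\varphi\ \text{ on }[s_1,\infty).$$

We check that $\lambda^\circ\in\mathcal L$. If $s_1\le m$, then $\lambda^\circ$ is nondecreasing up to $s_1$, and nonincreasing and log-linear afterwards. If $s_1>m$, then $\psi$ is concave on $[m,s_1]$ and increases to $\psi(s_1)=0$. Its continuation by 0 is concave, so $\lambda^\circ$ is log-concave and nonincreasing on $[m,\infty)$. In both cases $\int_M^\infty\lambda^\circ=\eta$. It remains to bound $\mathcal C$.

We use two facts about a range $r$ with $\min r\ge j_0$:
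$$X_r(\lambda)-X_r(\varphi)\le7\sqrt{|r|\ell}\qquad\text{if }\psi>0\text{ on }\overline B_r, \tag{6.6}$$
$$X_r(\varphi)-X_r(\lambda)\le7\sqrt{|r|\ell}\qquad\text{if }r\text{ is later than }r^*. \tag{6.7}$$
In the first case $\psi$ has a positive minimum on $\overline B_r$. So $X_r(\varphi)\ge a_r^-$, since otherwise $\theta$ could be increased. In the second case $X_r(\varphi)\le a_r^+$, since otherwise the test would reject. Both facts now follow from Lemma 5.1 and (6.4). Note that any block meeting $(s_2,\infty)$ is later than $r^*$.

**Step 4: a pointwise bound.** Put $\kappa_j=(\ell/2^j)^{1/2}$. We claim that
$$|\psi(t)|\le K\kappa_j\qquad\text{for }t\in B_j,\ t\ge s_1,\ j_1\le j\le J+1. \tag{6.8}$$

We prove the lower bound for all $j>j_0$. Suppose $\psi(t)<0$, so that $t>s_2$. Then $B_{j-1}$ is later than $r^*$, and $\psi\le\psi(t)$ on it. By (6.7),
$$\big(e^{-\psi(t)}-1\big)A(B_{j-1})\le7\sqrt{2^{j-1}\ell}.$$
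With (6.5), this gives $\psi(t)\ge-20\kappa_j$.

For the upper bound, suppose $\psi(t)>0$. Let $u$ be a point at which $\psi$ attains its minimum over $\overline B_{j-1}$, so $u\ge t$. If $\psi(u)>0$, then (6.5) and (6.6) give $1-e^{-\psi(u)}\le14\kappa_{j-1}\le1/2$. So in all cases $\psi(u)\le40\kappa_j$.

Now $\psi$ is nondecreasing on $(-\infty,m]$. If $u\le m$, we are done. Otherwise put $t'=\max(t,m)$, so that $\psi(t)\le\psi(t')$ and $t'\le u$. Let $v$ be the right endpoint of $B_{j-2}$. The lower bound already proved gives $\psi(v)\ge-K\kappa_j$.

The function $Y\lambda$ is nonincreasing on $[m,\infty)$. Also $(t',u]\subseteq B_j\cup B_{j-1}$ and $(u,v]\supseteq B_{j-2}$. Hence, by (6.5),
$$\frac{u-t'}{v-u}\le\frac{A((t',u])}{A((u,v])}\le K .$$
Concavity of $\psi$ on $[m,\infty)$ now yields
$$\psi(t')\le\psi(u)+\frac{u-t'}{v-u}\big(\psi(u)-\psi(v)\big)\le K\kappa_j .$$
This proves (6.8).

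**Step 5: summation.** Let $\mathcal C_j$ be the contribution of $B_j$ to $\mathcal C$. The integrand vanishes outside the two intervals $I_+=\{\psi>0\}$ and $I_-=(s_2,\infty)$.

First let $j<j_1$. The integrand is at most $Y\lambda$ on $I_+$ and at most $Y\varphi$ on $I_-$. By Lemma 5.1, and by non-rejection if $B_j$ meets $I_-$,
$$\mathcal C_j\le2\cdot2^{j/2}a^+_{\{j\}}\le K\ell .$$
The number of these blocks is $j_1\le K\log(2\ell)\le K\sqrt\nu$.

Now let $j_1\le j\le J+1$. By (6.8), on $B_j\cap[s_1,\infty)$ we have both
$$\big(\sqrt\lambda-\sqrt\varphi\big)^2\le K\kappa_j^2\lambda\qquad\text{and}\qquad\big(\sqrt\lambda-\sqrt\varphi\big)^2\le K\kappa_j|\lambda-\varphi|. \tag{6.9}$$
The first inequality and (6.5) show that each single block has $\mathcal C_j\le K\ell$.

The indices $j_1\le j\le J$ with $\overline B_j\subseteq I_+$ form a range $r_+$, and those with $\overline B_j\subseteq I_-$ form a range $r_-$. Either may be empty. At most seven other blocks with $j\ge j_1$ contribute, namely $B_{J+1}$ and those whose closures contain an endpoint of $I_+$ or $I_-$.

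On each of $r_+$ and $r_-$ the difference $\lambda-\varphi$ has one sign. So the second inequality in (6.9), with (6.6) and (6.7), gives
$$\sum_{j\in r_\pm}\mathcal C_j\le K\sqrt\ell\,\big|X_{r_\pm}(\lambda)-X_{r_\pm}(\varphi)\big|\le K\ell\sqrt\nu .$$
Adding the contributions proves (6.3). $\square$

### 6.3 Proof of Theorem 3.1(ii) and (iii)

**Part (ii).** For $Q\in\mathcal H_\epsilon$, the total variation distance between the laws of the two samples is at most
$$\big(1-(1-d^2(P,Q))^{2n}\big)^{1/2}\le\sqrt{2n}\,d(P,Q).$$
Take the infimum over $Q$.

**Part (iii).** Here the constants $c$ and $K$ may depend on $\epsilon$. Let $G$ be the point mass at 1. Put $\varphi(t)=\eta e^{1-t}$ if $\epsilon<1$, and $\varphi\equiv1$ if $\epsilon=1$. With $a=n^{-1/2}\log n$, set
$$\lambda_0=e^a\varphi\,\mathbf 1_{[0,\infty)}.$$
Then $P_0=(\lambda_0,G)\in\mathcal H_\epsilon$.

Consider the $N\asymp\log n$ integers $j$ with $n^{1/4}\le4^j\le n^{1/2}$. For each, define the convex nondecreasing function
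$$u_j(t)=n^{-1/2}\,2^j\big(1-4^j(1-t)\big)_+ .$$
In $L^2[0,1]$ we have $\|u_j\|^2=1/(3n)$ and $0\le\langle u_j,u_l\rangle\le2^{-|j-l|}/n$.

Let the $\xi_j$ be iid Bernoulli with mean $q=\gamma/\sqrt N$, where $\gamma>0$ will be chosen small. Put
$$u_\xi=\sum_j\xi_ju_j,\qquad \lambda_\xi=\lambda_0e^{-u_\xi},\qquad P_\xi=(\lambda_\xi,G).$$
Each $\lambda_\xi$ belongs to $\mathcal L$. On $[0,1]$ we have $u_\xi\le2n^{-1/4}$, and $u_\xi=0$ to the left of $1-n^{-1/4}$.

*Separation from the null.* Suppose $\sum\xi_j\ge qN/2$. This event has probability tending to 1, and on it $\|u_\xi\|^2\ge\gamma\sqrt N/(6n)$.

Let $Q=(\tilde\lambda,\tilde G)\in\mathcal H_\epsilon$. We may suppose that $d(P_\xi,Q)$ is below a small constant. Letting $t\uparrow1$ in Lemma 6.1(b) gives $\tau_{\tilde G}\ge1$ and
$$d^2(P_\xi,Q)\ge c\int_0^1\big(\sqrt{\lambda_\xi}-\sqrt{\tilde\lambda}\big)^2 .$$
In particular $\int_1^\infty\tilde\lambda\ge\eta=\int_1^\infty\varphi$. By Lemma 5.2(b), either $\tilde\lambda<\varphi$ throughout $[0,\frac12]$, or $\tilde\lambda\ge\varphi$ throughout $(\frac12,1]$.

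In the first case the last displayed integral is at least $ca^2$. In the second it is at least $c\|(u_\xi-a)_+\|^2$, and
$$\|(u_\xi-a)_+\|\ge\|u_\xi\|-an^{-1/8}\ge\|u_\xi\|/2$$
for large $n$. Hence $n\rho_\epsilon(P_\xi)\ge c\gamma\sqrt{\log n}$ for large $n$.

*Closeness of the mixture.* Let $L_\xi$ be the likelihood ratio of $P_\xi$ to $P_0$ for one observation. The calculation at the start of the proof of Lemma 6.1, with $\Sigma=S_\xi S_{\xi'}/S_0$, gives
$$E_0L_\xi L_{\xi'}=1+\int_0^1\frac{(\lambda_0-\lambda_\xi)(\lambda_0-\lambda_{\xi'})}{\lambda_0}\,\Sigma\,dt\le\exp\big(K\langle u_\xi,u_{\xi'}\rangle\big).$$
Let $\chi^2$ be the chi-square divergence of the mixture of the $P_\xi^n$ from $P_0^n$, and let $\xi'$ be an independent copy of $\xi$. Then
$$1+\chi^2\le E\exp\Big(K\sum_l\xi'_ls_l\Big),\qquad s_l=\sum_j\xi_j2^{-|j-l|}\le3 .$$
Averaging over $\xi'$ gives at most $\exp(K'q\sum_ls_l)\le\exp(3K'q\sum_j\xi_j)$. Averaging this over $\xi$ gives at most $\exp(K''Nq^2)=\exp(K''\gamma^2)$.

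Choose $\gamma$ so that the total variation distance, which is at most $\sqrt{\chi^2}/2$, is at most $\delta/2$. Any level $\alpha$ test then has average power at most $\alpha+\delta/2$ over $\xi$. For large $n$, its power is therefore at most $\alpha+\delta$ at some $\xi$ with $\sum\xi_j\ge qN/2$. $\square$

### 6.4 Proof of Theorem 3.2

**Part (i).** Suppose $R^+(P)\ge\eta$. If $p=1$, then $P\in\mathcal H_\epsilon$. If $p<1$, then necessarily $\tau_G<\infty$, and we alter $\lambda$ on $[\tau_G,\infty)$ as follows.

- If $R^+(P)=\infty$, use the constant $\lambda(m)$.
- Otherwise use $\lambda(\tau_G-)\exp\{-b(\tau_G-)(t-\tau_G)\}$.

The new hazard is in $\mathcal L$ and has integral $R^+(P)$ beyond $\tau_G$. So the new model is in $\mathcal H_\epsilon$, and it gives the data the same law as $P$ does.

Now suppose $R^+(P)<\eta$, so that $p<1$. We first find a curve $\varphi(t)=ce^{-bt}$ and compact intervals $I_1<I_2$ in $(-\infty,\tau_G)$, of positive length, such that
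$$\inf_{I_1}(\lambda-\varphi)>0,\qquad \inf_{I_2}(\varphi-\lambda)>0,\qquad \int_{\max I_2}^\infty\varphi<\eta .$$
If $\tau_F<\tau_G$, take $b=1$, $c$ small, and $I_2\subset(\tau_F,\tau_G)$. Otherwise choose $t_0<\tau_G$ with $b(t_0)>0$ and $\lambda(t_0)/b(t_0)<\eta$. Let $\varphi$ agree with $\lambda$ at $t_0$, with rate $b$ slightly smaller than $b(t_0)$. Take $I_1$ and $I_2$ just to the left and right of $t_0$.

Let $Q=(\tilde\lambda,\tilde G)$ be close enough to $P$ in Hellinger distance. By Lemma 6.1(b), $\tau_{\tilde G}>\max I_2$, while $\tilde\lambda>\varphi$ somewhere in $I_1$ and $\tilde\lambda<\varphi$ somewhere in $I_2$. By Lemma 5.2(b), $Q\notin\mathcal H_\epsilon$. Hence $\rho_\epsilon(P)>0$, and Theorem 3.1(i) with $\beta=1/n$ shows that the power tends to 1.

**Part (ii).** If $\tau_G<\tau_F$, then $\pi(\tau_G)>0$, so $P\in\mathcal H_{1/n}$ for large $n$. Theorem 2.2 and the Borel–Cantelli lemma give the assertion.

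Suppose $\tau_F<\tau_G$ and $p<1$. Here the constants depend on $P$. Choose $s>0$ with $\tau_F+4s<\tau_G$. The hazard $\lambda$ is bounded away from zero on some subinterval of $(\tau_F-s,\tau_F)$, and vanishes beyond $\tau_F$.

Let $Q=(\tilde\lambda,\tilde G)$ satisfy $d^2(P,Q)\le\delta$, with $\delta$ small. By Lemma 6.1(b), $\tau_{\tilde G}>\tau_F+4s$, and there are points $t_1\in(\tau_F-s,\tau_F)$ and $t_2\in(\tau_F,\tau_F+s)$ with
$$\tilde\lambda(t_1)\ge c,\qquad\tilde\lambda(t_2)<K\delta .$$
Apply Lemma 5.2(b) to $\varphi(t)=ce^{-b(t-t_1)}$, where $b$ is defined by $ce^{-2bs}=K\delta$. It gives
$$\int_{\tau_F+4s}^\infty\tilde\lambda<(c/b)\,e^{-4bs}\le K'\delta^2 .$$
So $Q\in\mathcal H_\epsilon$ forces $\epsilon\le\eta\le K'\delta^2$. Consequently $\rho_\epsilon(P)\ge c'\sqrt\epsilon$ for small $\epsilon$, and $n\rho_{1/n}(P)\ge c'\sqrt n$.

By Theorem 3.1(i) with $\beta=n^{-2}$, the probability of not rejecting is at most $2n^{-2}$ for large $n$. The Borel–Cantelli lemma completes the proof. $\square$
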